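\documentclass{amsart}
\usepackage{amssymb}
\usepackage[hidelinks]{hyperref}

\newtheorem{thmA}{Theorem}
\renewcommand{\thethmA}{\Alph{thmA}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bF}{\mathbb{F}}
\newcommand{\CP}{\mathbb{CP}^\infty}
\newcommand{\pser}{\langle p\rangle}

\begin{document}

\title{A short proof of May's nilpotence conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
May conjectured, and Mathew, Naumann, and Noel proved, that integral homology detects nilpotence in $H_\infty$-ring spectra. We give a proof whose central step is to cancel one factor from an equation between power series. It uses no Lubin--Tate theory, Morava $K$-theory, completion, or Tate vanishing. Like the earlier proofs, it is a reduction to the nilpotence theorem of Devinatz, Hopkins, and Smith. An appendix gives a short proof of the case of that theorem which is needed.
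\end{abstract}

\maketitle

\section{Introduction}

Nishida \cite{Nis73} showed that the positive stable stems are nilpotent by comparing the additive order of an element with its extended powers. The structure behind this comparison is that of an $H_\infty$-ring spectrum. May conjectured that, in the presence of this structure, ordinary homology always suffices to detect nilpotence \cite[Ch.~II, Conj.~2.7]{BMMS86}. This note gives an elementary proof of his conjecture.

\begin{thmA}\label{thm:A}
For an $H_\infty$-ring spectrum $R$, the kernel of the Hurewicz map $\pi_*R\to H_*(R;\bZ)$ consists of nilpotent elements.
\end{thmA}

A class which vanishes in integral homology also vanishes with field coefficients. So it is enough to prove the following form of the result.\footnote{We take all elements to be homogeneous. Nothing is lost, since an element of a graded-commutative ring is nilpotent exactly when its homogeneous components are.}

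\begin{thmA}\label{thm:B}
Let $R$ be an $H_\infty$-ring spectrum. An element of $\pi_*R$ is nilpotent if it becomes nilpotent in $H_*(R;\bQ)$ and in $H_*(R;\bF_p)$ for every prime $p$.
\end{thmA}

The first published proof is due to Mathew, Naumann, and Noel \cite{MNN15}, who attribute an earlier unpublished one to Hopkins. They use an operation $\theta$ of Rezk on $K(n)$-local algebras over Lubin--Tate theory, whose construction rests on the Goerss--Hopkins--Miller theorem and on Strickland's calculation of the $E$-cohomology of symmetric groups. Carmeli, Schlank, and Yanovski \cite[\S5.2]{CSY22} gave a second proof, in which a similar operation is built from $K(n)$-local Tate vanishing. The work closest to ours is the motivic analogue due to Bachmann and Hahn \cite{BH19}. They replace Lubin--Tate theory by analogues of $MU[v_n^{-1}]^\wedge_{(p,\dots,v_{n-1})}$, show that the completed homology of $B\mu_p$ is finite free, and use the formula for the norm of $p^k$ in terms of the transfer.

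All three arguments pass to a completed setting, where a cohomology class of a classifying space can be turned back into a homotopy class. Our observation is that this step can be omitted. In complex bordism, the formula for the extended power of $p^k$ gives an equation between power series which has $[p](z)/z$ as a factor. It suffices to cancel that factor, and this is possible after inverting one element in an ordinary commutative ring.

The note is organized as follows. In Section~\ref{sec:proof} we deduce Theorem~\ref{thm:B} from the equation just mentioned (Lemma~\ref{lem:relation}) and the nilpotence theorem \cite{DHS88}. In Section~\ref{sec:power} we derive the equation from two classical formulas, which we also prove. Section~\ref{sec:apps} records two direct consequences.

The earlier proofs of Theorem~\ref{thm:B} also quote the nilpotence theorem, and a reader who accepts it can stop after Section~\ref{sec:power}. So that no difficulty is left inside that citation, Appendix~\ref{sec:nil} proves the case we use. Its main inputs are the James--Hopf maps and the Hopkins--Mahowald theorem.

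\section{The proof of Theorem~\ref{thm:B}}\label{sec:proof}

Let $x\in\pi_*R$ satisfy the hypotheses of Theorem~\ref{thm:B}. Since $H_*(R;\bQ)=\pi_*R\otimes\bQ$, we may pass to a power and assume that $x$ is torsion and of even degree. The primary components of $x$ are integer multiples of $x$, so they satisfy the same hypotheses, and it suffices to treat each of them. We therefore assume that $x$ is killed by a power of a prime $p$.

Put
\[
h_*(X)=\pi_*(R\wedge X)[x^{-1}].
\]
This is a multiplicative homology theory with values in $\bZ_{(p)}$-modules, and it commutes with sequential homotopy colimits. If $E$ has a unital multiplication, then $h_*(E)$ vanishes exactly when its unit does, that is, when a power of $x$ maps to zero in $E_*R$. In particular $h_*(H\bF_p)=0$. The nilpotence theorem \cite[Thm.~1(i)]{DHS88} says that the kernel of $\pi_*R\to MU_*R$ consists of nilpotent elements (see also Theorem~\ref{thm:nil}). So it suffices to show that $h_*(MU)=0$.

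For a complex oriented ring spectrum $T$, write the $p$-series of its formal group law as
\[
[p](z)=z\cdot\pser(z),\qquad \pser(z)=a_0+a_1z+a_2z^2+\cdots,\qquad a_i\in\pi_{2i}T.
\]
We claim that $h_*(MU)=0$ as soon as each $a_i\in\pi_*MU$ is nilpotent in $h_*(MU)$. This is a standard argument; compare the proof of \cite[Thm.~3]{HS98}. Recall from \cite{JW75,Str99} the $BP$-module spectra $P(n)=BP/(v_0,\dots,v_{n-1})$, where $v_0=p$ and $P(0)=BP$. They have unital multiplications, fit into cofiber sequences
\[
\Sigma^{2p^n-2}P(n)\xrightarrow{\;v_n\;}P(n)\longrightarrow P(n+1),
\]
and have colimit $H\bF_p$. The unit vanishes in $h_*(H\bF_p)$, so $h_*(P(n))=0$ for some $n$. The ring map $MU\to BP$ sends $a_{p^j-1}$ to $v_j$ modulo $(v_0,\dots,v_{j-1})$, so by induction every $v_j$ is nilpotent in $h_*(BP)$. If $h_*(P(j+1))=0$, then $v_j$ acts both bijectively and nilpotently on $h_*(P(j))$, which is therefore zero. Hence $h_*(BP)=0$. Since $MU_{(p)}$ is a wedge of suspensions of $BP$, the claim follows.

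Now $MU$ is an $E_\infty$-ring \cite{May77}, so $MU\wedge R$ is an $H_\infty$-ring. Thus Theorem~\ref{thm:B} follows from the next result, applied to $T=MU\wedge R$. No compatibility between the orientation and the $H_\infty$-structure is assumed.

\begin{thm}\label{thm:key}
Let $T$ be a complex oriented $H_\infty$-ring spectrum, and let $x\in\pi_*T$ be killed by a power of $p$. Then $a_ix$ is nilpotent for every $i\geq0$.
\end{thm}

The only topological input is the following lemma, which we prove in Section~\ref{sec:power}. Write $A$ for the commutative ring $\pi_{2*}T$.

\begin{lemma}\label{lem:relation}
If $y\in A$ and $p^ky=0$ with $k\geq1$, then there is an $f\in A[[z]]$ such that
\[
\bigl(p^{k-1}y^{p+1}-zf(z)\bigr)\cdot\pser(z)=0 \quad\text{in } A[[z]].
\]
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:key}]
Replacing $x$ by $x^2$, we may assume that $x\in A$. Suppose that the theorem fails, and let $i$ be least such that $y=a_ix$ is not nilpotent. In the nonzero ring $B=A[y^{-1}]$, the elements $x$ and $a_i$ are units and $a_0,\dots,a_{i-1}$ are nilpotent. So
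\[
\pser(z)=(a_0+\dots+a_{i-1}z^{i-1})+z^i(a_i+a_{i+1}z+\cdots)
\]
is the sum of a nilpotent element and a unit in the Laurent series ring $B((z))$. It is therefore a unit there, and is not a zero divisor in $B[[z]]$.

Some power of $p$ vanishes in $B$, because $x$ is a unit. Let $k\geq1$ be least with $p^k=0$ in $B$, and choose $N\geq1$ with $p^ky^N=0$ in $A$. Apply Lemma~\ref{lem:relation} to $y^N$, map the resulting equation to $B[[z]]$, cancel $\pser(z)$, and set $z=0$. This gives $p^{k-1}y^{N(p+1)}=0$ in $B$. Thus $p^{k-1}=0$ in $B$, contrary to the choice of $k$.
\end{proof}

\section{Power operations and the $p$-series}\label{sec:power}

We first recall the two formulas on which Lemma~\ref{lem:relation} depends. For a spectrum $X$, let $DX=(X^{\wedge p})_{hC_p}$. Write $\iota\colon X^{\wedge p}\to DX$ for the projection and $\tau\colon DX\to X^{\wedge p}$ for the transfer.

The first formula describes the effect of $D$ on multiplication by a positive integer $m$ (see \cite[Ch.~II]{BMMS86}):
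\begin{equation}\label{eq:degree}
D(m\cdot\mathrm{id}_X)=m\cdot\mathrm{id}_{DX}+\frac{m^p-m}{p}\,\iota\tau .
\end{equation}
To see this, factor $m\cdot\mathrm{id}_X$ through a wedge of $m$ copies of $X$. The $p$th smash power of that wedge is a wedge of copies of $X^{\wedge p}$, indexed by the $C_p$-set $\{1,\dots,m\}^p$. Each of the $m$ fixed points contributes the identity of $DX$. Each of the $(m^p-m)/p$ free orbits contributes $\iota\tau$, by the definition of the transfer.

The second formula is due to Quillen \cite{Qui71}. The space $BC_p$ is the circle bundle of the $p$th tensor power of the tautological line bundle on $\CP$, and this line bundle has Euler class $[p](z)$. For any complex oriented $T$, the Gysin sequence therefore gives
\begin{equation}\label{eq:gysin}
\ker\bigl(T^*[[z]]=T^*(\CP)\longrightarrow T^*(BC_p)\bigr)=\bigl([p](z)\bigr).
\end{equation}
Let $t\in T^0(BC_p)$ be the transfer of $1$ from the trivial subgroup. Then
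\begin{equation}\label{eq:quillen}
t=\pser(z)\quad\text{in } T^*(BC_p).
\end{equation}
It suffices to check this for $T=MU$. In that case $[p](z)$ is not a zero divisor, so $MU^*(BC_p)=MU^*[[z]]/([p](z))$. The projection formula gives $zt=0$, so $t=c\cdot\pser(z)$ for some $c\in MU^0=\bZ$. Restricting to a point gives $p=cp$, so $c=1$.

\begin{proof}[Proof of Lemma~\ref{lem:relation}]
The $H_\infty$-structure provides a map $\xi\colon DT\to T$ such that $\xi\iota$ is the $p$-fold multiplication. For $y\colon S^{2d}\to T$, put $P(y)=\xi\circ Dy\in T^0(DS^{2d})$. Then $P(y)\iota=y^p$ and $P(0)=0$. Taking $m=p^k$ in \eqref{eq:degree} gives
\[
0=P(p^ky)=p^kP(y)+(p^{kp-1}-p^{k-1})\,y^p\tau .
\]
Multiply by $y$. Since $p^ky=0$ and $kp-1\geq k$, what remains is
\begin{equation}\label{eq:nishida}
p^{k-1}y^{p+1}\tau=0\quad\text{in } T^*(DS^{2d}).
\end{equation}
(Multiplying by $y$ at this point is a device from the proof of Nishida's theorem in \cite[Ch.~II, \S2]{BMMS86}; it is also used in \cite{MNN15}.)

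Now $DS^{2d}$ is the Thom spectrum over $BC_p$ of $d$ times the complex regular representation. Its Thom class $U$ restricts along $\iota$ to the standard generator of $T^*(S^{2dp})$. By the projection formula, the class of $\tau\colon DS^{2d}\to S^{2dp}$ in $T$-cohomology is $\tau^*\iota^*U=tU$. The Thom isomorphism thus turns \eqref{eq:nishida} into $p^{k-1}y^{p+1}t=0$. By \eqref{eq:quillen} and \eqref{eq:gysin}, this means that
\[
p^{k-1}y^{p+1}\pser(z)=f(z)\,[p](z)
\]
for some $f\in T^*[[z]]$, whose coefficients can be taken to have even degree. Since $[p](z)=z\pser(z)$, this is the required equation.
\end{proof}

\section{Applications}\label{sec:apps}

Theorem~\ref{thm:key} does not depend on the nilpotence theorem, and neither do the following two consequences. The first is the statement that the earlier proofs establish by $K(n)$-local methods.

\begin{prop}
A torsion element $x$ in the homotopy of an $H_\infty$-ring spectrum $R$ is nilpotent in $K(n)_*R$, for every prime $p$ and $0<n<\infty$.
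\end{prop}

\begin{proof}
Only the $p$-primary component of $x$ can have nonzero image, so we may assume that $x$ is $p$-power torsion. Then $a_{p^n-1}x$ is nilpotent in $MU_*R$, and the ring map $MU\to K(n)$ takes $a_{p^n-1}$ to a unit.
\end{proof}

The second is a variant of the non-realizability result of \cite[\S4.2]{MNN15}, with no connectivity or finiteness hypothesis.

\begin{prop}
Let $T$ be a complex oriented ring spectrum. If the ideal $(a_0,a_1,\dots)$ of $\pi_*T$ contains a $p$-power torsion element $c$ which is not nilpotent, then the product on $T$ does not extend to an $H_\infty$-structure.
\end{prop}

\begin{proof}
Otherwise every $a_ic$ would be nilpotent by Theorem~\ref{thm:key}. Then so would $c^2$, which is a finite linear combination of these elements.
\end{proof}

\begin{remark}
The proof of Theorem~\ref{thm:B} uses only that $R$ is a homotopy commutative ring spectrum whose $p$-fold multiplication factors through $(R^{\wedge p})_{hC_p}$ for each $p$. Hahn \cite{Hah16} makes a similar remark about the proof in \cite{MNN15}.
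\end{remark}

\appendix

\section{Descent from $MU$ to the sphere}\label{sec:nil}

Here we prove the form of the nilpotence theorem used in Section~\ref{sec:proof}. For the homology theory considered there, $h_*(S)=\pi_*R[x^{-1}]$, so the conclusion below says that $x$ is nilpotent.

\begin{thm}[Devinatz--Hopkins--Smith]\label{thm:nil}
Let $h_*$ be a homology theory on spectra which takes values in $\bZ_{(p)}$-modules, satisfies the wedge axiom, and has an associative, commutative, and unital product. If $h_*(MU)=0$, then $h_*(S)=0$.
\end{thm}

The plan is that of \cite{DHS88}. The spectra $X(n)$ and $F_k$, the use of James--Hopf maps, and the passage from $\Omega^2S^{2m+1}$ to Eilenberg--MacLane spectra all come from there. We shorten the argument in two places. The vanishing line argument is replaced by Lemma~\ref{lem:modules}(1), and the self-map $b$ of \cite{DHS88} is obtained from a homology calculation and never has to be identified.

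All spectra are now localized at $p$. Since $h_*(H\bF_p)$ is an algebra over $h_*(MU)=0$, the theory $h_*$ vanishes on $H\bF_p$-modules. Fix $m\geq1$, and consider the $E_2$-ring
\[
\Lambda=\Sigma^\infty_+\Omega^2S^{2m+1}
\]
with its augmentation $\varepsilon\colon\Lambda\to S$. It is connective, and $\pi_0\Lambda=\bZ_{(p)}$.

\begin{lemma}\label{lem:classes}
An element $c\in\pi_*\Lambda$ is nilpotent in $h_*(\Lambda)$ in each of the following cases:
\begin{enumerate}
\item $pc=0$;
\item $c$ has odd degree;
\item $c$ has degree $2mp-2$ and $\varepsilon(c)=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The localization $\Lambda[c^{-1}]$ is an $E_2$-ring, being the endomorphism ring of the unit in a monoidal localization of the category of $\Lambda$-modules \cite[Props.~2.2.1.9 and 7.1.2.6]{Lur17}. The Hopkins--Mahowald theorem says that an $E_2$-ring in which $p=0$ receives a ring map from $H\bF_p$; see \cite{Mah79} and \cite[\S5]{ACB19}. Hence $h_*(\Lambda)[c^{-1}]=h_*(\Lambda[c^{-1}])=0$. (This consequence of their theorem is also noted in \cite[\S4.3]{MNN15}.)

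(2) Graded commutativity gives $2c^2=0$. So $c^2=0$ if $p$ is odd, and (1) applies to $c^2$ if $p=2$.

(3) The evaluation map $\Sigma^2\Omega^2S^{2m+1}\to S^{2m+1}$ splits off the bottom cell, so $\Sigma^\infty\Omega^2S^{2m+1}\simeq S^{2m-1}\vee W$. The first nonzero $p$-local homology group of $W$ is $\bZ/p$, in degree $2mp-2$ \cite[Part~III]{CLM76}. By the Hurewicz theorem, $\pi_{2mp-2}W=\bZ/p$. Thus $c=\alpha\sigma+c'$, where $\alpha\in\pi_*S$, the class $\sigma\in\pi_{2m-1}\Lambda$ is the bottom cell, and $pc'=0$. Now apply (2) to $\sigma$ and (1) to $c'$.
\end{proof}

Let $J_r=J_rS^{2m}\subset\Omega S^{2m+1}$ be the $r$th stage of the James construction. Let $E_r$ be the homotopy fiber of this inclusion, and put $N_r=\Sigma^\infty_+E_r$. This is a right $\Lambda$-module with one cell in each of the dimensions $0,2m,\dots,2mr$, and $N_r\wedge_\Lambda S=\Sigma^\infty_+J_r$. A local system of spectra on $\Omega S^{2m+1}$ is the same as a left $\Lambda$-module $G$, and its homotopy colimit over $J_r$ is $N_r\wedge_\Lambda G$.

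\begin{lemma}\label{lem:modules}
Let $G$ be a left $\Lambda$-module. Then $h_*(G)=0$ in each of the following cases:
\begin{enumerate}
\item the map $h_*(G)\to h_*(N_1\wedge_\Lambda G)$ is zero;
\item $h_*(N_{p-1}\wedge_\Lambda G)=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Since $h_*(G)$ is a module over $h_*(\Lambda)$, it suffices to find an element as in Lemma~\ref{lem:classes} which acts surjectively on it.

(1) The module $N_1$ is the cofiber of multiplication by some $c\in\pi_{2m-1}\Lambda$. The hypothesis says that $c$ acts surjectively on $h_*(G)$, and $c$ has odd degree.

(2) Write $N=N_{p-1}$ and $J=J_{p-1}$. The evaluation map $\Sigma\Omega S^{2m+1}\to S^{2m+1}$ gives a stable map $u\colon\Sigma^\infty_+J\to S^{2m}$. The graph $E_{p-1}\to J\times E_{p-1}$ of the projection is equivariant, so we obtain a map of $\Lambda$-modules
\[
N\longrightarrow\Sigma^\infty_+J\wedge N\xrightarrow{\;u\wedge1\;}\Sigma^{2m}N .
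\]
Let $\Phi$ be its fiber. By hypothesis, $h_*(\Phi\wedge_\Lambda G)=0$.

After applying $-\wedge_\Lambda S$, the displayed map becomes the cap product with $u$. The homology of $J$ has a basis $1,e,\dots,e^{p-1}$, where $e$ is the primitive generator of $H_*(\Omega S^{2m+1})$, and the cap product sends $e^i$ to $ie^{i-1}$. Since $1,\dots,p-1$ are units, the homology of $\Phi\wedge_\Lambda S$ is $\bZ_{(p)}$ in degrees $0$ and $2mp-1$, and is zero otherwise. As $\Phi$ is bounded below, the Hurewicz theorem for $\Lambda$-modules shows that $\Phi$ has just two cells. That is, $\Phi$ is the cofiber of multiplication by some $b\in\pi_{2mp-2}\Lambda$. This element acts bijectively on $h_*(G)$.

Finally, $\Phi\wedge_\Lambda S$ is the cofiber of $\varepsilon(b)$, and its bottom cell is split off by the composite $\Phi\wedge_\Lambda S\to\Sigma^\infty_+J\to S$. So $\varepsilon(b)=0$, and Lemma~\ref{lem:classes}(3) applies.
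\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:nil}]
Let $X(n)$ be the Thom spectrum of the loop map $\Omega SU(n)\to\Omega SU\simeq BU$. These are ring spectra, with $X(1)=S$ and with colimit $MU$. So $h_*(X(n))=0$ for large $n$. It remains to show that $h_*(X(n+1))=0$ implies $h_*(X(n))=0$.

Consider the loop map $\Omega SU(n+1)\to\Omega S^{2n+1}$, whose fiber is $\Omega SU(n)$. Let $F_k$ be the Thom spectrum of the homotopy preimage of $J_kS^{2n}$. Then $F_0=X(n)$, and the colimit of the $F_k$ is $X(n+1)$. The James filtration is multiplicative, so there are products $F_k\wedge F_l\to F_{k+l}$ which restrict along the unit $S\to F_l$ to the inclusions $F_k\to F_{k+l}$. Since $h_*(X(n+1))=0$, the unit vanishes in $h_*(F_l)$ for some $l$. For this $l$,
\begin{equation}\label{eq:null}
h_*(F_k)\longrightarrow h_*(F_{k+l})\quad\text{is zero for all } k.
\end{equation}

Now let $q=p^j$ and $m=nq$. The James--Hopf map $H\colon\Omega S^{2n+1}\to\Omega S^{2m+1}$ is an isomorphism on cohomology in degree $2m$. Both cohomology rings are divided power algebras. So, $p$-locally, the cohomology of the source is free over that of the target, on generators of degrees $0,2n,\dots,2n(q-1)$. Taking $H$ to be cellular, we get compatible maps from $J_{(r+1)q-1}S^{2n}$ to the homotopy preimage of $J_rS^{2m}$. By freeness and the Eilenberg--Moore spectral sequence, these are $p$-local homology equivalences. They remain so after pulling back along $\Omega SU(n+1)\to\Omega S^{2n+1}$, whose base is simply connected, and then passing to Thom spectra.

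The Thom spectra of the fibers of $\Omega SU(n+1)\to\Omega S^{2m+1}$ form a local system, that is, a $\Lambda$-module $G_j$. We have just shown that, compatibly in $r$,
\[
N_r\wedge_\Lambda G_j\simeq F_{(r+1)p^j-1}.
\]
In particular $G_j\simeq F_{p^j-1}$, and $N_{p-1}\wedge_\Lambda G_j\simeq G_{j+1}$ as spectra.

If $p^j\geq l$, then $h_*(F_{p^j-1})\to h_*(F_{2p^j-1})$ is zero by \eqref{eq:null}, so $h_*(G_j)=0$ by Lemma~\ref{lem:modules}(1). For any $j$, Lemma~\ref{lem:modules}(2) shows that $h_*(G_{j+1})=0$ implies $h_*(G_j)=0$. By downward induction, $h_*$ vanishes on $G_0\simeq X(n)$.
\end{proof}

\end{document}
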